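\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\SSS}{\mathsf{S}}

\begin{document}

\title[The Refined Waring Theorem]
{A Short Proof of the Refined Waring Theorem for Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w_1$ and $w_2$ be nontrivial words. A theorem of Larsen and Tiep says
that every sufficiently large finite non-abelian simple group $S$ factors as
$C_1C_2$, where $C_i$ is a set of $O(|S|^{1/2}\log^{1/2}|S|)$ values of $w_i$.
We give a short deduction of this theorem from the unrefined statement
$w_1(S)w_2(S)=S$. The deduction involves no character tables and no
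Deligne--Lusztig theory. Its main step is an elementary estimate for character
ratios, proved for all classical groups at once.
\end{abstract}

\maketitle

\section{Introduction}

A word $w$, that is, an element of a free group, can be evaluated on tuples
from any group $G$. We write $w(G)$ for the set of its values. The Waring
theorem of Larsen, Shalev, and Tiep \cite[Theorem 1.1.1]{LST} states that for
nontrivial words $w_1$ and $w_2$,
\begin{equation}\label{waring}
w_1(S)w_2(S)=S
\end{equation}
for all sufficiently large finite non-abelian simple groups $S$. Prompted by
Vu's work \cite{Vu} on thin bases in the classical Waring problem, Larsen and
Tiep \cite[Theorem 1.1]{LT} showed that most of the word values can be
discarded. We give a simpler proof of their result, in the following form.

\begin{thm}\label{main}
Let $w_1$ and $w_2$ be nontrivial words. Every sufficiently large finite
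non-abelian simple group $S$ has subsets $C_1\subseteq w_1(S)$ and
$C_2\subseteq w_2(S)$ with $C_1C_2=S$ and
$$|C_1|+|C_2|\le 3|S|^{1/2}\log^{1/2}|S|.$$
\end{thm}

As in \cite{LT}, random subsets cover the elements with many factorizations,
and (\ref{waring}) supplies one factorization for each element left over. The
work lies in counting factorizations. For groups of Lie type, \cite{LT} does
this inside two carefully chosen conjugacy classes. That requires the
character tables of the Suzuki and Ree groups, a suitable pair of tori in each
other family, the Deligne--Lusztig theory of those tori, and the character
bound \cite[Theorem 1.2.1]{LST}.

We count inside the full sets $w_i(S)$. By the Cauchy--Schwarz inequality, it
is then enough that the character ratios at $g$ be smaller than the densities
of these sets. This inequality appears in Skresanov \cite{Sk}, and Nikolov and
Pyber \cite{NP} used densities in a similar spirit for products of three word
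values. Bounded rank now takes a few lines. For classical groups of large
dimension $n$, the densities are at least $q^{-o(n)}$, so we need character
ratios at most $q^{-cn}$. Such a bound follows from the much stronger
\cite[Theorem 5.5]{LT2}, but we do not use that theorem. The main new point of
this paper is a direct proof (Proposition~\ref{ratio}), which needs only linear
algebra, basic character theory, and the minimal degree bounds of \cite{LaSe}.
For alternating groups we keep the count of \cite{LT}, and we replace its
division by fixed point sets with a single recursion.

Besides (\ref{waring}) and the classification of finite simple groups, we quote
results on the image of a single word \cite{La,LS2,LST} and general estimates
for characters \cite{Gl,LaSe,LS1,LiS}. All of them predate \cite{LT}, and each
is stated where it is used.

\section{Random Subsets of Word Images}

Fix $w_1$ and $w_2$. Throughout, $S$ is a finite non-abelian simple group, large
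enough for (\ref{waring}) to hold, and
$$t(S):=|S|^{1/2}\log^{1/2}|S|.$$
For $Z\subseteq S$, let $\kappa(Z)$ be the least value of $|X|+|Y|$ over all
$X\subseteq w_1(S)$ and $Y\subseteq w_2(S)$ with $Z\subseteq XY$. Taking unions
and using (\ref{waring}), we have
\begin{equation}\label{subadd}
\kappa(Z\cup Z')\le\kappa(Z)+\kappa(Z'),\qquad \kappa(Z)\le 2|Z|.
\end{equation}
We shall prove that $\kappa(S)\le(2+o(1))t(S)$, which gives Theorem~\ref{main}.

\begin{lem}\label{random}
Let $A\subseteq w_1(S)$ and $B\subseteq w_2(S)$ each have at least $t(S)$
elements. If every $z\in Z$ has at least $|A||B|/(2|S|)$ factorizations $z=ab$
with $a\in A$ and $b\in B$, then $\kappa(Z)\le 2t(S)+2|S|^{1/2}$.
\end{lem}

\begin{proof}
Write $t=t(S)$. Put each element of $A$ into $X$ with probability $t/|A|$ and
each element of $B$ into $Y$ with probability $t/|B|$, all independently.
Distinct factorizations of $z$ differ in both factors, so they survive
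independently, and
$$\Pr[z\notin XY]\le\Bigl(1-\frac{t^2}{|A||B|}\Bigr)^{|A||B|/(2|S|)}
\le\exp\Bigl(-\frac{t^2}{2|S|}\Bigr)=|S|^{-1/2}.$$
By (\ref{subadd}), $\kappa(Z)\le|X|+|Y|+2|Z\setminus XY|$. Now take
expectations.
\end{proof}

For $g\in S$, let $R(g)$ be the maximum of $|\chi(g)|/\chi(1)$ over the
nontrivial $\chi\in\Irr(S)$. The inequality in the next proof is that of
\cite[Theorem 2]{Sk}.

\begin{prop}\label{criterion}
Let $S$ be sufficiently large, and let $\alpha\ge|S|^{-1/3}$. Suppose that
$|w_i(S)|\ge\alpha|S|$ for $i=1,2$, and that $R(g)\le\alpha/2$ for all but at
most $|S|^{1/2}$ elements $g\in S$. Then $\kappa(S)\le2t(S)+4|S|^{1/2}$.
\end{prop}

\begin{proof}
The sets $A=w_1(S)$ and $B=w_2(S)$ have at least $|S|^{2/3}\ge t(S)$ elements.
Their indicator functions are class functions, say $\sum a_\chi\chi$ and
$\sum b_\chi\chi$. Here $\sum|a_\chi|^2=a_1=|A|/|S|$, and likewise for $B$. The
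number $N(g)$ of factorizations of $g$ is their convolution, which equals
$|S|\sum a_\chi b_\chi\chi(g)/\chi(1)$. If $R(g)\le\alpha/2$, then
Cauchy--Schwarz gives
$$\frac{N(g)}{|S|}\ge a_1b_1-R(g)\sqrt{a_1b_1}\ge\frac{a_1b_1}{2}.$$
Apply Lemma~\ref{random} to these $g$ and (\ref{subadd}) to the others.
\end{proof}

\section{Groups of Lie Type}

In this section we verify the hypotheses of Proposition~\ref{criterion} and so
obtain the following result.

\begin{thm}\label{lie}
Every sufficiently large finite simple group $S$ of Lie type satisfies
$\kappa(S)\le2t(S)+4|S|^{1/2}$.
\end{thm}

In bounded rank, Suzuki and Ree groups included, both hypotheses are known; they
are combined in the same way in \cite[Corollary 5]{Sk}.

\begin{prop}\label{bounded}
For each $r_0$, Theorem~\ref{lie} holds for the groups of rank at most $r_0$.
\end{prop}

\begin{proof}
By \cite[Proposition 7]{La}, $|w_i(S)|\ge\alpha|S|$ for some
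$\alpha=\alpha(w_1,w_2,r_0)>0$. If $S$ is defined over $\FF_q$, then Gluck's
bound \cite{Gl} says that $R(g)=O(q^{-1/2})$ for all $g\ne1$, with an absolute
implied constant. As $q\to\infty$ with $|S|$, Proposition~\ref{criterion}
applies.
\end{proof}

We may now assume that $S=G/\mathbf Z(G)$, where $G$ is $SL(V)$, $SU(V)$,
$Sp(V)$, or $\Omega(V)$, and $V=\FF^n$ with $n$ large. Here $\FF=\FF_{q^2}$ in
the unitary case and $\FF=\FF_q$ otherwise. Except in the linear case, $V$
carries a non-degenerate form $(\ ,\ )$; odd-dimensional orthogonal groups in
characteristic $2$ are regarded as symplectic groups. In the symplectic and
unitary cases, ``singular'' means ``isotropic''. We refer to
\cite[Chapter 2]{KL} for Witt's theorem and the other basic facts about these
spaces. Rank always means the rank of the ambient algebraic group.

We begin with the density. In type $A$ we follow the field extension argument
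of \cite[\S2]{LS2} and \cite[\S1]{NP}, with $SL_k$ for large $k$ in place of
$SL_2$ or $SL_4$.

\begin{lem}\label{density}
Let $w$ be a nontrivial word and $\eta>0$. If $n$ is large in terms of $w$ and
$\eta$, then $|w(S)|\ge q^{-\eta n}|S|$.
\end{lem}

\begin{proof}
For large symplectic and orthogonal groups, \cite[Theorem 1.11]{LS2} gives the
stronger bound $|w(S)|\ge c|S|/n$, with $c=c(w)>0$. So let
$G=SL^\epsilon_n(q)$, with $\epsilon=1$ for $SL$ and $\epsilon=-1$ for $SU$. It
suffices to bound $|w(G)|/|G|$ from below.

Fix an odd $k\ge\max(3,2/\eta)$, and let $m$ be the largest odd integer with
$km\le n$. Restriction of scalars gives
$$L:=SL^\epsilon_k(q^m)\le SL^\epsilon_{km}(q)\le G.$$
The natural module of $L$ can be identified with the extension $E$ of $\FF$ of
degree $km$, in such a way that $L$ has a maximal torus $T\le E^\times$ of order
$(q^{km}-\epsilon)/(q^m-\epsilon)\ge q^{2km/3}/2$. By
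\cite[Corollary 5.3.3]{LST}, there is $\delta=\delta(w,k)>0$ such that $w(L)$
contains a proportion at least $\delta$ of every maximal torus of $L$. If
$\lambda\in T$ has degree $j<km$ over $\FF$, then $km/j$ is odd, so $j\le km/3$
and $\lambda^{q^j-\epsilon}=1$. There are at most $4q^{km/3}$ such $\lambda$.
Hence, for large $n$, at least $\delta|T|/2$ elements of $T\cap w(L)$ have
degree $km$.

Each of these is irreducible on $E$ and trivial on a complement of dimension
less than $2k$. Its centralizer in $GL^\epsilon_n(q)$ therefore has order at
most $(q^{km}-\epsilon)q^{8k^2}$. Comparing eigenvalues, at most $n$ of them lie
in any one conjugacy class. As $w(G)$ is stable under conjugation by
$GL_n^\epsilon(q)$, for large $n$ we get
$$\frac{|w(G)|}{|G|}\ge\frac{\delta|T|}{2n(q^{km}-\epsilon)q^{8k^2}}
\ge\frac{\delta}{4n}\,q^{-n/k-8k^2}\ge q^{-\eta n}.$$
\end{proof}

We turn to character ratios. Let $V=V'\oplus V''$ be a decomposition,
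orthogonal if there is a form. The elements of $G$ that preserve $V'$ and act
trivially on $V''$ make up the classical group of the same kind on $V'$. We
call it a \emph{standard subgroup}. By Landazuri and Seitz \cite{LaSe}, each
nontrivial irreducible character of a standard subgroup $H$ of rank $r\ge5$ has
degree at least $q^{r-1}$. So for $\chi\in\Irr(G)$, counting with multiplicity,
\begin{equation}\label{few}
\chi|_H\text{ has at most }q^{1-r}\chi(1)
\text{ nontrivial irreducible constituents.}
\end{equation}
There are also few trivial constituents.

\begin{lem}\label{fixed}
There is an absolute constant $C$ such that
$[\chi|_H,1_H]\le q^{C-r}\chi(1)$ for every nontrivial $\chi\in\Irr(G)$ and
every standard subgroup $H$ of rank $r\ge5$.
\end{lem}

\begin{proof}
Choose standard subgroups $H=H_0<H_1<\dots<H_l=G$, enlarging $V'$ by a plane at
each step, except that the last step may add a line. Then
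$\rank H_i\ge r+i-1$. The group $H_{i-1}$ is the stabilizer in $H_i$ of two
vectors (and two linear forms, in the linear case). So the number of its double
cosets in $H_i$ is at most the number of $H_i$-orbits on lists of four vectors
(and four linear forms) in the natural module of $H_i$. By Witt's theorem, such
a list is determined up to isometry by its linear relations and the values of
the forms on it. In the linear case the same data determine it up to change of
basis. Since $H_i$ has index at most $q^2$ in the isometry group or general
linear group, there are at most $q^{C_0}$ double cosets, with $C_0$ absolute.

The number of double cosets equals $\sum_\psi[\psi|_{H_{i-1}},1]^2$, where
$\psi$ runs over $\Irr(H_i)$. Thus $[\psi|_{H_{i-1}},1]\le q^{C_0}$ for all
$\psi$, and (\ref{few}) gives
$$[\chi|_{H_{i-1}},1]-[\chi|_{H_i},1]\le q^{C_0+2-r-i}\chi(1).$$
Sum over $i$ and use $[\chi,1_G]=0$.
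\end{proof}

For $g\in G$, put $s(g):=\min_{\mu\in\FF}\rank(g-\mu)$. This is the support of
\cite{LST}, except that only eigenvalues in $\FF$ are considered.

\begin{lem}\label{move}
For each $g\in G$ there is a subspace $W$ with $\dim W\ge s(g)/16-3/2$ such that
$W\cap gW=0$ and, if there is a form, $W+gW$ is totally singular.
\end{lem}

\begin{proof}
Choose $W_0$ maximal with $W_0\cap gW_0=0$, and let $V_0$ be a complement to
$U_0=W_0+gW_0$. By maximality, $gv\in U_0+\FF v$ for all $v\in V_0$. So $g$
followed by projection to $V_0$ is a scalar $\mu$ on $V_0$, that is,
$(g-\mu)V_0\subseteq U_0$. Hence $s(g)\le2\dim U_0=4\dim W_0$. This settles the
linear case.

Otherwise, choose $W\subseteq W_0$ maximal with $W+gW$ totally singular. Let $P$
be a complement to $W$ in $W_0\cap(W+gW+g^{-1}W)^\perp$. By maximality, no
nonzero $v\in P$ is singular and orthogonal to $gv$. These conditions on $v$
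amount to the vanishing of at most three quadratic forms over $\FF_q$, so
$\dim P\le6$ by the Chevalley--Warning theorem. Thus $\dim W_0\le4\dim W+6$.
\end{proof}

We now pass from $g$ to its commutators with a torus acting on $W$. Their
eigenvalues do not depend on $g$. The inequality (\ref{average}) that permits
this is a finite form of Bekka's vanishing lemma for characters of infinite
groups (see \cite[Lemma 2.4]{Be}).

\begin{prop}\label{ratio}
There is an absolute constant $s_0$ such that
$$|\chi(g)|\le q^{-s(g)/100}\chi(1)$$
for all nontrivial $\chi\in\Irr(G)$ and all $g\in G$ with $s(g)\ge s_0$.
\end{prop}

\begin{proof}
(a) Take $W$ from Lemma~\ref{move}, and put $U=W\oplus gW$. Identify $W$ with an
extension field $\FF_{q^e}$ of $\FF$, so that $e$ is $2\dim W$ in the unitary
case and $\dim W$ otherwise. The elements of norm $1$ over $\FF$ form a subgroup
$T\le SL(W)$ with $|T|\ge q^{e-2}$.

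We embed $SL(W)$ in $G$ so that it acts trivially on $gW$. In the linear case,
let it act trivially on a complement to $W$ containing $gW$. In the other cases,
extending a basis of $U$ to hyperbolic pairs gives a totally singular subspace
$W'$ dual to $W$ and orthogonal to $gW$. Let $SL(W)$ act dually on $W'$ and
trivially on $(W\oplus W')^\perp$. These isometries lie in $G$ because $SL(W)$
is perfect. Write $h_\lambda$ for the image of $\lambda\in T$, and set
$$c_\lambda:=h_\lambda^{-1}gh_\lambda g^{-1}.$$

Let $\pi$ be a unitary representation affording $\chi$, and let $M$ be the
average of $\pi(h_\lambda^{-1}gh_\lambda)$ over $\lambda\in T$. Then
$\operatorname{tr}M=\chi(g)$, while $\operatorname{tr}MM^*$ is the average of
$\chi(c_{\lambda/\mu})$ over $\lambda,\mu\in T$. By Cauchy--Schwarz,
$|\operatorname{tr}M|^2\le\chi(1)\operatorname{tr}MM^*$. Therefore
\begin{equation}\label{average}
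\frac{|\chi(g)|^2}{\chi(1)^2}\le
\frac1{|T|}\sum_{\lambda\in T}\frac{|\chi(c_\lambda)|}{\chi(1)}.
\end{equation}

\smallskip
(b) Call $\lambda$ \emph{generic} if the $2e$ elements $\lambda^{\pm q^i}$,
$0\le i<e$, are distinct. Any other $\lambda$ satisfies $\lambda^{q^i\pm1}=1$
for some $0\le i\le e/2$, with nonzero exponent. So at most $4q^{e/2}$ elements
of $T$ are not generic.

In the linear case, read every orthogonal complement as $V$. We have
$$(h_\lambda-1)W^\perp\subseteq W,\qquad
(gh_\lambda g^{-1}-1)(gW)^\perp\subseteq gW.$$
Hence $h_\lambda$ and $gh_\lambda g^{-1}$ preserve the flag
$0\subset gW\subset U\subseteq U^\perp$. On its successive quotients they act as
$1,\lambda,1$ and as $\lambda,1,1$ respectively. So $c_\lambda$ acts as
$\lambda,\lambda^{-1},1$. The remaining quotient $V/U^\perp$ is zero in the
linear case and is dual to $U$ under the form otherwise.

Let $\lambda$ be generic. The eigenvalues of $c_\lambda$ on $U$ and $V/U^\perp$
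together make up the set $\{\lambda^{\pm q^i}\}$, which does not contain $1$.
The generalized $1$-eigenspace of $c_\lambda$ thus maps isomorphically onto
$U^\perp/U$, so $c_\lambda$ is trivial on it. It follows that $c_\lambda$ lies
in a standard subgroup with natural module $V'=(c_\lambda-1)V\supseteq U$. In
the linear case $V'=U$. Otherwise $\dim V'=2\dim U$, and $V'$ is hyperbolic
because $U$ is totally singular. By Witt's theorem, these standard subgroups are
all conjugate to a single one $H$, of rank $2e-1$ or $2e$. The conjugating
element can be taken in $G$, after adjusting it by an isometry (or linear
automorphism) of $V'$. Choose a $G$-conjugate $x_\lambda\in H$ of $c_\lambda$.

We claim that $|\mathbf C_H(x_\lambda)|\le q^{4e}$. In the linear case put
$V_1=V'$. Otherwise write $V'=V_1\oplus V_2$, where $c_\lambda$ has the
eigenvalues $\lambda^{q^i}$ on $V_1$ and their inverses on $V_2$; the form puts
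$V_1$ and $V_2$ in duality. In all cases, an element of the standard subgroup
that commutes with $c_\lambda$ preserves $V_1$ and is determined by its action
there. The $\FF[c_\lambda]$-module $V_1$ has two composition factors, each of
order $q^e$. It is therefore generated by two vectors and has at most
$|V_1|^2=q^{4e}$ endomorphisms, as claimed.

\smallskip
(c) Comparing eigenvalues, a conjugacy class of $H$ contains $x_\lambda$ for at
most $2e$ generic $\lambda$. For $\psi\in\Irr(H)$, the sum of
$|\psi(x)|^2/|\mathbf C_H(x)|$ over class representatives $x$ is $1$. Hence
$\sum_{\lambda\text{ generic}}|\psi(x_\lambda)|^2\le2e\,q^{4e}$, and so
$$\frac1{|T|}\sum_{\lambda\text{ generic}}|\psi(x_\lambda)|
\le\Bigl(\frac{2e\,q^{4e}}{|T|}\Bigr)^{1/2}\le\sqrt{2e}\,q^{3e/2+1}.$$
In (\ref{average}), bound the non-generic terms by $1$. For the generic terms,
decompose $\chi|_H$, using Lemma~\ref{fixed} for the trivial constituents and
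(\ref{few}) for the others. This gives
$$\frac{|\chi(g)|^2}{\chi(1)^2}\le
4q^{2-e/2}+q^{C+1-2e}+\sqrt{2e}\,q^{3-e/2}.$$
Since $e\ge s(g)/16-3/2$, the right side is at most $q^{-e/3}\le q^{-s(g)/50}$
once $s(g)$ exceeds an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
By Proposition~\ref{bounded}, we may assume that $S$ is classical and that $n$
is large in terms of $w_1$ and $w_2$. Then $|S|\ge q^{n^2/2-O(n)}$. Put
$\alpha=q^{-n/4000}\ge|S|^{-1/3}$. Lemma~\ref{density} gives
$|w_i(S)|\ge\alpha|S|$. An element $g\in G$ with $s(g)\le n/20$ is a scalar plus
the product of an $n\times\lfloor n/20\rfloor$ matrix and an
$\lfloor n/20\rfloor\times n$ matrix. The number of these is at most
$$|\FF|^{1+n^2/10}\le q^{2+n^2/5}\le|S|^{1/2}.$$
By Proposition~\ref{ratio}, the image $\bar g\in S$ of any other element
satisfies $R(\bar g)\le\alpha^2\le\alpha/2$. Now apply
Proposition~\ref{criterion}.
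\end{proof}

\section{Alternating Groups}

Let $n$ be large, put $f=\lceil n^{2/3}\rceil$, and let $Z$ be the set of
elements of $\AAA_n$ with fewer than $f$ fixed points. We count factorizations
of these elements as in \cite[\S4]{LT}.

By \cite[Theorem 1.3]{LS2}, some permutation $\sigma$ with at most $23$ cycles,
fixed points included, lies in both $w_1(\AAA_n)$ and $w_2(\AAA_n)$. So does its
whole $\SSS_n$-class $K$, and $|K|\ge n!/n^{23}\ge t(\AAA_n)$. We use two cases
of \cite[Theorem 1.1]{LS1}. Uniformly in $\chi\in\Irr(\SSS_n)$, we have
$|\chi(x)|\le\chi(1)^{o(1)}$ if $x$ has a bounded number of cycles, and
$|\chi(x)|\le\chi(1)^{5/6+o(1)}$ if $x$ has at most $n^{2/3}$ fixed points. Thus
$$\frac{|\chi(\sigma)^2\chi(g)|}{\chi(1)}\le\chi(1)^{-1/7}
\qquad\text{for all }g\in Z.$$
By \cite[Theorem 1.1]{LiS}, for each fixed $s>0$ the sum of $\chi(1)^{-s}$ over
the non-linear $\chi\in\Irr(\SSS_n)$ tends to $0$. The Frobenius formula now
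shows that the number of factorizations of $g\in Z$ into two elements of $K$ is
$$\frac{|K|^2}{n!}\sum_{\chi\in\Irr(\SSS_n)}
\frac{\chi(\sigma)^2\chi(g)}{\chi(1)}
=(2+o(1))\frac{|K|^2}{n!}\ge\frac{|K|^2}{2|\AAA_n|}.$$
By Lemma~\ref{random}, $\kappa(Z)\le(2+o(1))t(\AAA_n)$.

The rest of $\AAA_n$ is the union of the $\binom nf$ pointwise stabilizers of
$f$-element sets, each a copy of $\AAA_{n-f}$. A word value in a subgroup is a
word value in $\AAA_n$, so
$$\kappa(\AAA_n)\le(2+o(1))t(\AAA_n)+\binom nf\kappa(\AAA_{n-f}).$$
Moreover,
$$\binom nf\frac{t(\AAA_{n-f})}{t(\AAA_n)}
\le\binom nf\Bigl(\frac{(n-f)!}{n!}\Bigr)^{1/2}
\le\frac{n^{f/2}}{f!}\le\Bigl(\frac{3\sqrt n}{f}\Bigr)^f=o(1).$$
The ratios $u_n:=\kappa(\AAA_n)/t(\AAA_n)$, which are finite for all large $n$
by (\ref{waring}), therefore satisfy
$$u_n\le2+o(1)+o(1)\,u_{n-f}.$$
In particular $u_n\le3+u_{n-f}/2$ for large $n$, so $u_n$ is bounded by
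induction. The same recursion then gives $u_n\le2+o(1)$.

Every sufficiently large finite non-abelian simple group is alternating or of
Lie type, so this and Theorem~\ref{lie} prove Theorem~\ref{main}. \qed

\begin{thebibliography}{LaSe}

\bibitem[Be]{Be} B. Bekka, Character rigidity of simple algebraic groups,
arXiv:1908.06928.

\bibitem[Gl]{Gl} D. Gluck, Character value estimates for non-semisimple
elements, \emph{J. Algebra} \textbf{155} (1993), 221--237; Sharper character
value estimates for groups of Lie type, \emph{J. Algebra} \textbf{174} (1995),
229--266.

\bibitem[KL]{KL} P. Kleidman and M. W. Liebeck, \emph{The Subgroup Structure of
the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[LaSe]{LaSe} V. Landazuri and G. M. Seitz, On the minimal degrees of
projective representations of the finite Chevalley groups, \emph{J. Algebra}
\textbf{32} (1974), 418--443.

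\bibitem[La]{La} M. Larsen, Word maps have large image, \emph{Israel J. Math.}
\textbf{139} (2004), 149--156.

\bibitem[LS1]{LS1} M. Larsen and A. Shalev, Characters of symmetric groups:
sharp bounds and applications, \emph{Invent. Math.} \textbf{174} (2008),
645--687.

\bibitem[LS2]{LS2} M. Larsen and A. Shalev, Word maps and Waring type problems,
\emph{J. Amer. Math. Soc.} \textbf{22} (2009), 437--466. Statements are
numbered as in arXiv:math/0701334.

\bibitem[LST]{LST} M. Larsen, A. Shalev, and P. H. Tiep, The Waring problem for
finite simple groups, \emph{Ann. of Math.} \textbf{174} (2011), 1885--1950.

\bibitem[LT]{LT} M. Larsen and P. H. Tiep, A refined Waring problem for finite
simple groups, arXiv:1312.4998.

\bibitem[LT2]{LT2} M. Larsen and P. H. Tiep, Uniform character bounds for finite
classical groups, \emph{Ann. of Math.} \textbf{200} (2024), 1--70.

\bibitem[LiS]{LiS} M. W. Liebeck and A. Shalev, Fuchsian groups, coverings of
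Riemann surfaces, subgroup growth, random quotients and random walks,
\emph{J. Algebra} \textbf{276} (2004), 552--601.

\bibitem[NP]{NP} N. Nikolov and L. Pyber, Product decompositions of quasirandom
groups and a Jordan type theorem, arXiv:math/0703343.

\bibitem[Sk]{Sk} S. V. Skresanov, Expanders and growth of normal subsets in
finite simple groups of Lie type, arXiv:2406.12506.

\bibitem[Vu]{Vu} V. H. Vu, On a refinement of Waring's problem,
\emph{Duke Math. J.} \textbf{105} (2000), 107--134.

\end{thebibliography}

\end{document}
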